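# A short proof that Lagrangian concordance is not symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chantraine proved that a Legendrian m(9₄₆) knot admits a Lagrangian concordance from the standard unknot, but none to it. We give a proof that uses no Legendrian contact homology, Floer homology or rulings. A concordance back to the unknot would force all concordances from the unknot to have the same Alexander polynomial. But one has polynomial 2t − 1, and its image under a rotation has polynomial t − 2.

## 1. Introduction

Give ℝ³ the contact form α = dz − y dx. A *Lagrangian concordance* from Λ₋ to Λ₊ is an embedded Lagrangian cylinder in (ℝ × ℝ³, d(eˢα)) that, outside a compact set, equals ℝ × Λ₋ for s ≪ 0 and ℝ × Λ₊ for s ≫ 0. If one exists, we write Λ₋ ≺ Λ₊. Let Λ₀ be the Legendrian unknot with tb = −1. Its front is an "eye", with two cusps and no crossings.

**Theorem** (Chantraine [C15]). *There is a Legendrian representative Λ of m(9₄₆) with Λ₀ ≺ Λ and Λ ⊀ Λ₀.*

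### Previous proofs

Chantraine follows the Chekanov–Eliashberg algebra through seven cobordisms. He then combines the Hamiltonian unknottedness theorem of Eliashberg and Polterovich [EP96] with products in the augmentation category.

The simplest proof I know of is due to Cornwell, Ng and Sivek [CNS]. They show that concordances pass to satellites, and they construct a normal ruling of a 2-cable of Λ. They then apply two theorems: rulings give augmentations, and Legendrian contact homology is functorial under cobordisms [EHK]. A third proof [CDGG] uses wrapped Floer homology.

Chantraine and Legout [CL] treat other knots topologically, by noting that Λ₀ ≺ Λ ≺ Λ₀ forces Λ to be doubly slice. Since m(9₄₆) is doubly slice, they remark that for this knot "computations using Legendrian contact homology or other modern tools" are "still necessary".

### What is new

We show that these tools are not necessary. The new step is to glue the hypothetical reverse concordance to *two* concordances and compare classical Alexander modules. We use a symmetric front, so the second concordance is just a rotation of the first. The obstruction then takes one Mayer–Vietoris sequence and one small table.

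The idea of gluing to obtain a Lagrangian plane comes from [C15], and the idea of using only the topology of that plane comes from [CL]. The Mayer–Vietoris splitting is classical for doubly slice knots [S]. It is well known that Alexander modules distinguish the two smooth ribbon discs of 9₄₆; see for example [MP].

### Results used

Besides textbook knot theory and symplectic and contact geometry, we use two results.

**(A) Elementary cobordisms** ([C10], [C12], [EHK, §6]). Suppose that the front of Λ₋ is obtained from that of Λ₊ by one of the following moves:

- a Legendrian isotopy;
- the deletion of a split eye;
- a *pinch*, which replaces two adjacent, oppositely directed strands by two facing cusps.

Then there is a Lagrangian cobordism with cylindrical ends from Λ₋ to Λ₊. Smoothly it is the trace of the move: an isotopy, a disc, or a saddle. These explicit constructions also supply the existence half in the earlier proofs.

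**(B) Gromov's theorem on S² × S²** ([Gr, 2.4.A₁]; see [MS, §9.4]). Let ν be an area form on S², and let J be an almost complex structure on S² × S² compatible with ν ⊕ ν. Then some diffeomorphism of S² × S² takes the J-holomorphic spheres of class [S² × pt] to the spheres S² × {q}, and those of class [pt × S²] to the spheres {p} × S².

We use (B) only for the following lemma.

**Lemma 1.** *Let Π ⊂ ℂ² be a properly embedded Lagrangian plane that equals ℝ² outside a compact set. Then ℂ² ∖ Π is homotopy equivalent to a circle.*

This is a weak form of the theorem of [EP96], and a reader who accepts that theorem can skip Section 5. There we give a short direct proof, so the argument does not depend on [EP96].

## 2. The obstruction

Put R = ℤ[t, t⁻¹] and S³ = ℝ³ ∪ {∞}. Fix an oriented meridian t of a knot Λ, and let C be a concordance that has Λ as one of its ends. By Alexander duality, both S³ ∖ Λ and (ℝ × S³) ∖ C have first homology ℤ, generated by t. The *Alexander modules* A(Λ) and A(C) are the first homology groups of their infinite cyclic covers. They are finitely generated R-modules.

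**Proposition 2.** *Let C′ be a Lagrangian concordance from Λ to Λ₀. Then every Lagrangian concordance C from Λ₀ to Λ satisfies*

A(Λ) ≅ A(C) ⊕ A(C′).

*Proof.* Stack C′ on top of C. This gives a Lagrangian concordance S from Λ₀ to Λ₀ that equals ℝ × Λ near s = 0. Put Z = (ℝ × S³) ∖ S.

We first show that Z ≃ S¹. Let λ = ½ Σ (xⱼ dyⱼ − yⱼ dxⱼ) on ℂ². There is a contactomorphism ψ from ℝ³ onto the unit sphere minus a point [Ge, Proposition 2.1.8]. Write ψ\*λ = eᵍα. The circle S³ ∩ ℝ² is the standard Legendrian unknot, so by isotopy extension we may assume that it equals ψ(Λ₀). The map

Ψ(s, p) = exp((s − g(p))/2) · ψ(p)

satisfies Ψ\*λ = eˢα and sends ℝ × Λ₀ onto ℝ² ∖ {0}. Hence Π = Ψ(S) ∪ {0} is a smooth Lagrangian plane, equal to ℝ² near 0 and near infinity. Now cut off g outside a compact set containing the projection of S to ℝ³. This leaves Ψ(S) unchanged, and Ψ then extends to a homeomorphism ℝ × S³ → ℂ² ∖ {0}. So Z ≅ ℂ² ∖ Π ≃ S¹ by Lemma 1.

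The infinite cyclic cover Z̃ is therefore contractible. The level s = 0 cuts Z along S³ ∖ Λ into two pieces, homotopy equivalent to the complements of C and C′. The meridian t generates the first homology of all four spaces. The Mayer–Vietoris sequence of the covers thus reads

0 = H₂(Z̃) → A(Λ) → A(C) ⊕ A(C′) → H₁(Z̃) = 0. ∎

## 3. The knot and the concordance

We write fronts as words, read from left to right, and number the strand positions from the top. The letters ℓᵢ, rᵢ and σᵢ denote a left cusp, a right cusp and a crossing in positions i, i + 1. At a crossing, the descending strand passes in front. Put

γ = σ₂σ₄ = σ₄σ₂,  β = γ σ₃² γ σ₃² γ.

Let Λ be the Legendrian with front ℓ₁ℓ₃ℓ₃ β r₃r₃r₁, the plat closure of β:

```
1   .-----------------------------.
   <                               >
2   '-. .---------. .---------. .-'
       X     *     X           X
3   .-' '-. .-. .-' '-. .-. .-' '-.
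   <       X   X       X   X       >
4   '-. .-' '-' '-. .-' '-' '-. .-'
       X           X           X
5   .-' '---------' '---------' '-.
   <                               >
6   '-----------------------------'
```

Following the strands shows that Λ is a knot. Orient it so that, at the left end, strands 2, 3, 6 point right and strands 1, 4, 5 point left. Each factor γ or σ₃² preserves this pattern. So the six crossings in the factors γ are positive, the other four are negative, and tb(Λ) = 6 − 4 − 3 = −1.

**The knot type.** The half twist on strands 2 to 5 is Δ = (γσ₃)², and it commutes with γ. Hence

σ₃βσ₃ = (σ₃γσ₃)³ = (γ⁻¹Δ)³ = σ₂⁻³ σ₄⁻³ Δ³.

The two extra letters σ₃ only add kinks to the plat closure, so they do not change its smooth type. Slide the middle right cap leftwards through Δ³. What remains of Δ³ is three half twists between strands 2 and 5. The resulting diagram bounds two discs joined by three bands, with −3, −3 and 3 half twists. This is the pretzel diagram of 9₄₆ or its mirror. Of these two knots, m(9₄₆) is the one that has a representative with tb = −1 [CN]. So Λ represents m(9₄₆).

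**The concordance.** For |i − j| = 1, the first two Legendrian Reidemeister moves are

ℓᵢσⱼrᵢ ∼ (empty word),  ℓᵢσⱼσᵢ ∼ ℓⱼ,  σᵢσⱼrᵢ ∼ rⱼ.

At the point marked ∗, just after the first σ₃, strands 2 and 3 have opposite directions. Pinch them there, that is, insert r₂ℓ₂ into the word. Apply the moves to the bracketed letters below. The part of the word to the left of the pinch becomes

ℓ₁ℓ₃ℓ₃σ₄[σ₂σ₃r₂] ∼ ℓ₁ℓ₃[ℓ₃σ₄r₃] ∼ ℓ₁ℓ₃.

The part to the right becomes

[ℓ₂σ₃σ₂]σ₄σ₃σ₃σ₄σ₂r₃r₃r₁ ∼ [ℓ₃σ₄σ₃]σ₃σ₄σ₂r₃r₃r₁ ∼ [ℓ₄σ₃σ₄]σ₂r₃r₃r₁ ∼ [ℓ₃σ₂r₃]r₃r₁ ∼ r₃r₁.

We are left with ℓ₁ℓ₃r₃r₁, which is two split eyes. Delete one of them. By (A) we obtain a Lagrangian pair of pants with one leg capped off. This is a concordance C from Λ₀ to Λ, so **Λ₀ ≺ Λ**.

## 4. There is no reverse concordance

**Lemma 3.** *For one of the two choices of oriented meridian t, we have A(C) ≅ R/(2t − 1).*

*Proof.* Build the complement of C downwards, starting from the complement of Λ. The saddle adds a 2-handle along the loop around the two pinched strands, and the disc adds a 3-handle [GS, §6.2]. So the fundamental group is given by the Wirtinger presentation of Λ with one extra relation: the meridians of the two pinched strands are equal.

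By Fox calculus [F], we obtain A(C) by linearising these relations and setting one generator equal to 0. At a crossing, let u be the overpass, and let v and w be the left and right halves of the underpass. The Wirtinger relation is w = u^ε v u^(−ε), where ε = 1 if u points right and ε = −1 if u points left. (This convention fixes the choice of t.) After linearising, the labels in positions i, i + 1 change across σᵢ by the rule

(u, v) ↦ (u + t^ε (v − u), u).

In our front, ε = 1 for σ₂ and for the first letter of each σ₃². For σ₄ and for the second letter of each σ₃², we have ε = −1.

Label the three left cusps a, 0, b, from top to bottom. The rule determines all the other labels. After γσ₃, positions 2 and 3 carry (1 − t)a and (1 − t)a + b. So the pinch relation is b = 0.

Thus A(C) is generated by a. Position 1 always carries a, and position 6 always carries 0. The other positions carry the following multiples of a.

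| after | position 2 | position 3 | position 4 | position 5 |
|---|---|---|---|---|
| left cusps | 1 | 0 | 0 | 0 |
| γ | 1 − t | 1 | 0 | 0 |
| σ₃ | 1 − t | 1 − t | 1 | 0 |
| σ₃ | 1 − t | 2 − t | 1 − t | 0 |
| γ | 1 | 1 − t | (1 − t)(1 − t⁻¹) | 1 − t |
| σ₃ | 1 | 0 | 1 − t | 1 − t |
| σ₃ | 1 | t⁻¹ − 1 | 0 | 1 − t |
| γ | 2 − 2t | 1 | t⁻¹ − 1 | 0 |

The remaining relations come from the three right cusps:

a = (2 − 2t)a,  a = (t⁻¹ − 1)a,  0 = 0.

Each of the first two is equivalent to (2t − 1)a = 0. ∎

**End of the proof of the Theorem.** The rotation ρ(x, y, z) = (−x, −y, z) preserves α and reflects fronts in the z-axis. The word β is a palindrome in γ and σ₃. So we may draw the fronts of Λ and Λ₀ symmetrically, and then ρ preserves both knots. Hence C̄ = (id × ρ)(C) is another Lagrangian concordance from Λ₀ to Λ.

The rotation reverses the top strand, so it reverses the orientation of Λ. It preserves the orientation of ℝ³, so it sends the meridian t to t⁻¹. Lemma 3 therefore gives

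A(C̄) ≅ R/(2t⁻¹ − 1) = R/(t − 2).

Suppose that C′ is a Lagrangian concordance from Λ to Λ₀. Applying Proposition 2 to C and to C̄, we get

R/(2t − 1) ⊕ A(C′) ≅ A(Λ) ≅ R/(t − 2) ⊕ A(C′).

Tensor over R with ℚ, letting t act as 2. Then A(C′) becomes a vector space of some finite dimension d. The left side has dimension d, and the right side has dimension d + 1. This contradiction shows that **Λ ⊀ Λ₀**. ∎

## 5. Proof of Lemma 1

We make Π symplectic and apply (B). This device is due to Eliashberg [E]; see also [EP97].

Let ω be the standard symplectic form on ℂ², and let η = dx₁ ∧ dx₂. By Stokes' theorem, η has the same positive integral over the parts of Π and of ℝ² inside a large ball. So Π has an area form that differs from η|Π by a compactly supported form of integral zero. This difference equals dθ for a compactly supported 1-form θ on Π. Extend θ to ℂ² with compact support.

For small δ > 0, the forms

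ω_τ = ω + δ(η + τ dθ),  0 ≤ τ ≤ 1,

are all symplectic. The plane Π is symplectic for ω₁. The form ω₀ has constant coefficients, and ℝ² is a symplectic subspace for it. Moser's argument gives a compactly supported diffeomorphism taking ω₁ to ω₀. Follow it by a linear map taking (ω₀, ℝ²) to (ω, ℂ × {0}). We may thus assume instead that Π is an ω-symplectic plane, equal to ℂ × {0} outside a compact subset of an open bidisc D × D.

Give S² = ℂ ∪ {∞} an area form ν that is standard on D. The closure Π̂ of Π in S² × S² is an embedded symplectic sphere of class [S² × pt]. Choose a compatible J that is standard outside D × D and makes Π̂ holomorphic.

The space ℂ² ∖ Π is the complement in S² × S² of three J-holomorphic spheres. Two of them, Π̂ and S² × {∞}, have class [S² × pt]. The third, {∞} × S², has class [pt × S²]. By (B), this complement is diffeomorphic to

(S² minus one point) × (S² minus two points),

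which is homotopy equivalent to a circle. ∎
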